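\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\O{{\mathcal O}}
\def\K{{\mathcal K}}
\def\g{\gamma}
\def\G{\Gamma}
\def\a{\alpha}
\def\l{\lambda}
\def\p{\partial}
\def\Mat{\operatorname{Mat}}
\def\Pf{\operatorname{Pf}}
\def\SL{\operatorname{SL}}
\def\Sk{\operatorname{Sk}}
\def\Sym{\operatorname{Sym}}
\def\Sq{\operatorname{Sq}}
\def\coker{\operatorname{coker}}
\def\Crit{\operatorname{Crit}}
\def\eop{\hfill{$\Box$}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{{\bf Matrix singularities are determined \\ by their determinants}}
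\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finitely determined family of symmetric, square or even-size skew-symmetric matrices in more than respectively 3, 4 or 6 variables can be recovered from its determinant or Pfaffian, up to an obvious involution. All three bounds are sharp. In six variables, and whenever the Pfaffian is singular in codimension six, a skew-symmetric family is determined by its Pfaffian together with one Chern class. It follows that non-split rank two arithmetically Cohen-Macaulay bundles on any smooth hypersurface in $\PP^5$ are classified up to twist by their second Chern classes. We also show that a general linear system of at least six skew-symmetric forms is determined by its Pfaffian.
\end{abstract}

The first invariant of a family of square matrices is its determinant, or its Pfaffian if the matrices are skew-symmetric. In a small number of variables this function retains only a part of the information: a smooth plane cubic already has infinitely many determinantal equations. We show that in sufficiently many variables nothing is lost, and we find the exact number of variables at which this begins.

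Simple singularities of symmetric, square and even-size skew-symmetric families were classified by Bruce \cite{B}, Bruce and Tari \cite{BT}, and Bruce, Goryunov and Haslinger \cite{BGH}. The behaviour of a family in $s$ variables depends on how $s$ compares with the codimension $c$ of the singular locus of the variety of degenerate matrices, which is 3, 4 and 6 in the three cases. For $s\le c$, one outcome of the classifications is that the determinant decides whether the family is simple \cite[Section 5.5]{BGH}. For $s>c$ the determinant has non-isolated singularities (see \cite{Gvc}), and that criterion does not apply.

Our first main result, Theorem \ref{TA}, shows that for $s>c$ the determinant is a {\em complete} invariant of finitely determined families, simple or not, up to transposition and its $4\times4$ skew-symmetric analogue. So in all these dimensions the three matrix classifications are parts of the contact classification of functions. The second, Theorem \ref{TB}, needs no genericity and covers the borderline dimension $s=c$. It says that the Pfaffian representations of a function with critical locus of codimension six are distinguished by the second Chern classes of their cokernels, just as divisor classes are often distinguished by first Chern classes.

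The problem has a long history in projective geometry, for which we refer to \cite{Be,KV}. Frobenius \cite{F} settled the case of the generic determinant. Reichstein and Vistoli \cite{RV} proved that a general linear determinant in at least four variables has finitely many linear representations. Brassil and Reichstein \cite[Remarks 10, 11]{BR} left open the number of representations in the symmetric case, and the whole problem for Pfaffians. Corollary \ref{Cinv} answers the first question, and answers the second in six or more variables.

The closest earlier results on Pfaffians that we know are infinitesimal. Goryunov and Mond \cite{GM} compared first-order deformations of a matrix family with those of its determinant. Mohan Kumar, Rao and Ravindra \cite{KRR} proved that rank two arithmetically Cohen-Macaulay (ACM) bundles on smooth hypersurfaces in $\PP^5$ are rigid. For symmetric and square families the cokernel has rank one, and uniqueness can also be approached through divisor class groups and Grothendieck's Lefschetz theorems \cite{SGA}. No such group is available for Pfaffians, and this case is the main point of the paper.

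Our method is to show that any two representations of a function deform together until the function becomes the generic determinant or Pfaffian. Studying a singularity through an unfolding with rigid total space is an idea of Herzog \cite{He} and Buchweitz \cite{Bu}. We kill the obstructions by critical values or by periods. The period argument is a local version of the use of the Gorenstein ideal of a Hodge class, which has been applied to complete intersection cycles in \cite{Kl,MS}.

\medskip
Here is the plan.

Section \ref{Seq} fixes the notation, and Section \ref{Sgen} recalls what we need about the generic matrix.

Section \ref{Smain} states the results and shows that the dimensional bounds are sharp.

In Section \ref{Sred} we reduce uniqueness to the vanishing of obstructions and prove Theorem \ref{TA}.

In Section \ref{Sper} we compute the periods of a matrix family and prove Theorem \ref{TB}.

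Finally, Section \ref{Sproj} deals with projective hypersurfaces.

All germs are holomorphic, and all homology groups have rational coefficients unless stated otherwise.

\section{Matrix families and their determinants} \label{Seq}

To treat the three types together, we index each matrix space by the degree $n$ of its determinantal or Pfaffian function $\Phi$, and call $n$ the {\em order}. Table 1 also defines a linear involution $\dagger$ preserving $\Phi$.

\begin{table}[h]
\caption{The three types}
$$\begin{array}{l|c|c|c|l}
\hline
{\rm matrices} & \Mat_n & \Phi & c & X^\dagger\\
\hline\hline
{\rm symmetric} & \Sym_n & \det & 3 & X\\
{\rm square} & \Sq_n & \det & 4 & X^\top\\
\mbox{skew-symmetric} & \Sk_{2n} & \Pf & 6 & \Pf(X)X^{-1} \mbox{ if } n=2,\ \ X \mbox{ otherwise}\\
\hline
\end{array}$$
\end{table}

Two families $M,M':(\CC^s,0)\to\Mat_n$ are {\em congruent} if
$$M'=A^\top MB$$
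for germs $A,B$ of invertible matrix families, where $B=A$ in the $\Sym$ and $\Sk$ cases. They are {\em equivalent} if they become congruent after a change of the source coordinates. This is the equivalence of \cite{B,BT,BGH}. The involution $\dagger$ respects both relations.

\begin{definition}{\em
A {\em representation} of a germ $f\in\O_s$ is a family $M:(\CC^s,0)\to(\Mat_n,0)$, of any order $n$, with $\Phi(M)=f$. It is {\em trivial} if $n=1$. We only compare representations of the same type.}
\end{definition}

The {\em defect} of a matrix is its corank in the $\Sym$ and $\Sq$ cases, and half its corank in the $\Sk$ case. Matrices of defect $k$ form a stratum of codimension $\dim\Mat_k$. This equals $c$ for $k=2$, and is at least $c+2$ for $k\ge3$. A finitely determined family is transversal to all the strata off the origin (see \cite{GM}).

We write $J(M)$ for the ideal of submaximal minors or Pfaffians of $M$. Equivalently,
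$$J(M)=\{d\Phi(M)H:\ H\in\Mat_n(\O_s)\}.$$
Its zero set $\Sigma(M)$ is the locus where the defect is at least 2. By the chain rule, $J(M)$ contains the partial derivatives of $f=\Phi(M)$. So $\Sigma(M)$ lies in the critical locus $\Crit f$.

On $\Mat_2=\CC^c$ the function $\Phi$ is a non-degenerate quadratic form, which we denote by $q$. Suppose a family $N$ has defect 2 at a point. Splitting off an invertible block and rescaling the rest by a unit, we get a germ $y$ of a map to $(\Mat_2,0)$ such that near this point
\begin{equation}\label{Eschur}
\Phi(N)=q(y),\qquad J(N)=(y_1,\dots,y_c),\qquad \coker N\simeq\coker y.
\end{equation}
The family $N$ is transversal to the stratum at the point if and only if $y$ is a submersion, that is, if and only if the Hessian of $\Phi(N)$ has rank $c$.

\section{The generic matrix} \label{Sgen}

Let $X$ be the generic matrix of order $n\ge2$, whose entries are the coordinates on $\Mat_n$. The resolutions of Gulliksen--Neg\aa rd, J\'ozefiak and J\'ozefiak--Pragacz give the following.

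\begin{theorem}\label{Tres} {\em \cite{GN,J,JP} (see also \cite[Section 3]{GM})}

{\em (1)} The ideal $J(X)$ is prime of height $c$. The $\dim\Mat_n$ partial derivatives of $\Phi$, which generate it, are linearly independent.

{\em (2)} Let $M$ be a matrix over a convergent or formal power series ring $R$, with $J(M)\ne R$. Then $J(M)$ has height at most $c$. If the height is $c$, then $R/J(M)$ is Cohen-Macaulay.

{\em (3)} Every polynomial solution $H$ of $d\Phi(X)H=0$ is $H=a^\top X+Xb$, where $a,b$ are traceless polynomial matrices, and $b=a$ in the $\Sym$ and $\Sk$ cases.
\end{theorem}

We also use the description of the linear symmetries of $\Phi$.

\begin{theorem}\label{Tfrob} {\em \cite{F,BGL}}
A linear automorphism of $\Mat_n$ preserving $\Phi$ is a constant congruence, or the composition of one with $\dagger$.
\end{theorem}

\section{Recovering a family from its determinant} \label{Smain}

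\subsection{More than $c$ variables}

We call a family {\em transversal in codimension $c$} if it is transversal to all the strata outside an analytic set of codimension greater than $c$. For $s>c$, every finitely determined family has this property.

\begin{theorem}\label{TA}
Let $M:(\CC^s,0)\to(\Mat_n,0)$, $n\ge2$, be transversal in codimension $c$. Then every non-trivial representation of $\Phi(M)$ is congruent to $M$ or to $M^\dagger$.
\end{theorem}

Nothing is assumed about the second representation, not even its size.

\begin{corollary}\label{CK}
Let $s>c$, and let $M_1,M_2$ be finitely determined families of the same type and of orders at least $2$, vanishing at the origin. Then $M_1$ is equivalent to $M_2$ or $M_2^\dagger$ if and only if the functions $\Phi(M_1)$ and $\Phi(M_2)$ are $\K$-equivalent.
\end{corollary}

Indeed, $\K$-equivalent determinants become equal after a change of coordinates and a congruence by a diagonal matrix, and then the theorem applies. The converse is clear.

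\begin{example}{\em
The corollary fails for $s=c$, even for simple families. The pairs
$$(a,b)=(y,\ x^2-y^4)\quad{\rm and}\quad(a,b)=(x-y^2,\ y(x+y^2))$$
have the same product. Take the order 2 family with the diagonal entries $a,b$ (in the $\Sk$ case, $m_{12}=a$ and $m_{34}=b$), whose remaining $c-2$ independent entries are new variables. The two families obtained represent the same $D_6$ function. The codimensions of their ideals $J$ are 2 and 3, so they are not equivalent, even up to $\dagger$.}
\end{example}

\subsection{The Chern class of a representation}

In the $\Sq$ and $\Sk$ cases $c$ is even. We write $c=2e$, so that $e=2$ or $3$. Let $V=\{f=0\}$, and let $V^\circ$ be the part of $V$ where $df\ne0$, taken in a small ball. A representation $M$ of $f$ has defect 1 along $V^\circ$. Its cokernel is therefore a vector bundle of rank $e-1$ there, and we set
$$\g(M)=c_{e-1}(\coker M)\in H^{c-2}(V^\circ).$$
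This is the first Chern class of a line bundle in the $\Sq$ case, and the second Chern class of a rank two bundle in the $\Sk$ case. It is a congruence invariant, and it vanishes for the trivial representation.

\begin{theorem}\label{TB}
Assume that $\Crit f$ has codimension at least $c$. Consider representations of $f$ of type $\Sq$ or $\Sk$.

{\em (1)} Every non-trivial representation has $\g\ne0$.

{\em (2)} If $M,M'$ are non-trivial and $\g(M')$ is a multiple of $\g(M)$, then $M'$ is congruent to $M$ or $M^\dagger$.

{\em (3)} Two representations are congruent if and only if their classes $\g$ are equal.
\end{theorem}

In particular, the theorem applies to the Pfaffian representations of any isolated singularity in six variables. It fails for isolated singularities in $c-1$ variables. For example, a general cubic form in five variables has a five-dimensional family of non-congruent linear Pfaffian representations \cite[Section 8]{Be}, and $\g$ is locally constant in such a family.

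\subsection{Projective hypersurfaces}

A vector bundle $E$ on a smooth hypersurface $Y$ is ACM if $H^i(Y,E(k))=0$ for all $k$ and $0<i<\dim Y$. It is {\em split} if it is a sum of line bundles. Let $h$ be the hyperplane class.

\begin{corollary}\label{CACM}
Let $E,E'$ be rank two ACM bundles on a smooth hypersurface $Y\subset\PP^5$, with $E$ non-split. Then $c_2(E)\notin\QQ h^2$. If $c_2(E')\equiv c_2(E)\bmod\QQ h^2$, then $E'\simeq E(k)$ for some $k$.
\end{corollary}

For general linear families in six variables the Chern class is not needed.

\begin{theorem}\label{TC}
Let $n\ge2$. For all linear maps $M:\CC^6\to\Sk_{2n}$ outside a set of measure zero, every non-trivial Pfaffian representation of $\Pf(M)$ is congruent to $M$ or $M^\dagger$.
\end{theorem}

\begin{corollary}\label{Cinv}
Let $M$ be a Zariski general linear family of order $n\ge2$, either symmetric with $s\ge4$, or skew-symmetric with $s\ge6$. Then every linear representation of $\Phi(M)$ is obtained from $M$ or $M^\dagger$ by a constant congruence.

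In particular, for $s\ge6$ and $n\ge3$, the field of rational $\SL_{2n}$-invariants of $s$ skew-symmetric matrices $A_1,\dots,A_s$ is generated by the coefficients of $\Pf(x_1A_1+\dots+x_sA_s)$.
\end{corollary}

\section{Reduction to the generic matrix} \label{Sred}

\subsection{Representations of the generic determinant}

\begin{prop}\label{Pgen}
Let $R=\CC[[X,z]]$, where $X$ is the generic matrix of order $n\ge2$ and $z=(z_1,\dots,z_m)$. Let $N$ be a matrix of the same type and of order $n'\ge2$, with entries in the maximal ideal $\mathfrak m$ of $R$. If $\Phi(N)=\Phi(X)$, then $n'=n$ and $N$ is congruent over $R$ to $X$ or $X^\dagger$.
\end{prop}

{\em Proof.} Since $\Phi(N)\in\mathfrak m^{n'}$, we have $n'\le n$. The chain rule gives $J(X)R\subset J(N)$. The first ideal is prime of height $c$, because the associated graded ring of $R/J(X)R$ is a domain. The second is proper, and so has height at most $c$. Hence they coincide. The first needs $\dim\Mat_n$ generators, and the second has $\dim\Mat_{n'}$ generators. Therefore $n'=n$.

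The linear part $L$ of $N$ now satisfies $\Phi(L(X,z))=\Phi(X)$. As the derivatives of $\Phi$ are linearly independent, the kernel of $L$ lies in the $z$-space. Its dimension is at least $m$, so it is the whole $z$-space. Thus $L$ is a linear automorphism of $\Mat_n$ preserving $\Phi$. By Theorem \ref{Tfrob} we may assume that $L=X$.

Suppose $N\equiv X+H\bmod\mathfrak m^{k+1}$, where $H$ is homogeneous of degree $k\ge2$. The terms of degree $n+k-1$ in $\Phi(N)=\Phi(X)$ give $d\Phi(X)H=0$. Hence $H=a^\top X+Xb$ as in Theorem \ref{Tres}(3), with $a,b$ homogeneous of degree $k-1$. The matrix $\exp(-a)^\top N\exp(-b)$ has the same $\Phi$, and agrees with $X$ modulo $\mathfrak m^{k+1}$. The product of these successive congruences converges in $R$. \eop

\subsection{Obstructions}

Let $M,M'$ be non-trivial representations of $f$, of orders $n,n'$. We unfold $M$ by all constant matrices, and put
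$$F(x,t)=\Phi(M(x)+t),\qquad t\in\Mat_n.$$
Consider a deformation $M'_t$ of $M'=M'_0$, polynomial in $t$, such that for some $k\ge1$
\begin{equation}\label{Eobs}
F-\Phi(M'_t)=\sum_{|\a|=k}r_\a(x)\,t^\a+O(|t|^{k+1}).
\end{equation}
Any germ $r_\a\in\O_s$ arising in this way will be called an {\em obstruction}.

\begin{lemma}\label{Lobs}
If all obstructions belong to $J(M')$, then $M'$ is congruent to $M$ or $M^\dagger$.
\end{lemma}

{\em Proof.} Start with $M'_t=M'$ and $k=1$. Given (\ref{Eobs}), write $r_\a=d\Phi(M')H_\a$. Adding $\sum H_\a t^\a$ to $M'_t$ increases $k$ by one. In the limit we get a matrix $N$ over $\CC[[x,t]]$ with $N|_{t=0}=M'$ and $\Phi(N)=F$.

The entries of $X=M(x)+t$ together with $z=x$ are coordinates of this ring. By Proposition \ref{Pgen}, $N$ is congruent to $M+t$ or $(M+t)^\dagger$. Setting $t=0$ gives a formal congruence of $M'$ with $M$ or $M^\dagger$. Artin's approximation theorem \cite{A} replaces it by a convergent one. \eop

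\subsection{Proof of Theorem \ref{TA}}

Let $M'$ be a non-trivial representation of $f=\Phi(M)$, and consider a relation (\ref{Eobs}) on a small neighbourhood of the origin. Outside an analytic set of codimension greater than $c$, the family $M$ is transversal to the strata and has defect at most 2. All components of $\Sigma(M')$ have codimension at most $c$. So the points $p\in\Sigma(M')$ outside that set are dense in $\Sigma(M')$.

Fix such a point. Since $f$ is critical at $p$, the defect of $M(p)$ is not 1. Hence it is 2, and the Hessian of $f$ at $p$ has rank $c$. In particular $f$ has multiplicity 2 at $p$, so $M'(p)$ also has defect exactly 2. By (\ref{Eschur}), near $(p,0)$
$$F=q(y(x,t)),\qquad \Phi(M'_t)=q(y'(x,t)),$$
where $y(\cdot,0)$ and $y'(\cdot,0)$ are submersions. Both vanish exactly on $\Crit f$. Choose coordinates $x=(u,w)$, $u\in\CC^c$, at $p$ in which $\Crit f=\{u=0\}$. Then $J(M')=(u_1,\dots,u_c)$ near $p$.

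Solve $y'=0$ for $u=u(w,t)$, so that $u(w,0)=0$, and restrict everything to this graph. There $\Phi(M'_t)$ vanishes together with its $u$-derivatives. So (\ref{Eobs}) gives
$$F=\sum r_\a(0,w)\,t^\a+O(|t|^{k+1}),\qquad \p F/\p u=O(|t|^k).$$
The form $q$ is non-degenerate and $\p y/\p u$ is invertible. The second relation therefore implies $y=O(|t|^k)$, and hence $F=q(y)=O(|t|^{2k})$. As $2k\ge k+1$, the first relation now yields $r_\a(0,w)=0$. Thus $r_\a\in J(M')$ near $p$.

We have also seen that $\Sigma(M')$ has codimension exactly $c$. So $\O_s/J(M')$ is Cohen-Macaulay and has no embedded components. The class of $r_\a$ vanishes on an open dense subset of $\Sigma(M')$, and is therefore zero. Lemma \ref{Lobs} completes the proof. \eop

\section{Periods of a matrix family} \label{Sper}

In this section the type is $\Sq$ or $\Sk$, and $c=2e$.

Let $N:(\CC^c,0)\to\Mat_n$ be a germ such that $f=\Phi(N)$ vanishes at the origin and has at most an isolated critical point there. We do not require $N(0)=0$. Take a closed Milnor ball $B$ with the boundary $S$, and let $L=V\cap S$ be the link. Then $\g(N)$ lies in $H^{c-2}(L)\simeq H_{c-1}(L)$. The tube over this homology class is a class
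$$\G(N)\in H_c(S\setminus L)\simeq H_c(B\setminus V).$$
The tube map is injective, because $H_{c+1}(S)=0$.

By the conic structure of $V$, the class $\G(N)$ is independent of the radius of $B$. So we may integrate germs of $c$-forms with poles on $V$ over it. A fixed compact cycle representing $\G(N)$ also avoids the zeros of all functions close to $f$.

\subsection{The quadratic cone}

\begin{lemma}\label{Lcone}
Let $\G_0$ be the class of the identity family $y:\CC^c\to\Mat_2$. There is a constant $\kappa\ne0$ such that, for all $g\in\O_c$,
$$\int_{\G_0}\frac{g\,dy}{q^{e-1}}=0,\qquad \int_{\G_0}\frac{g\,dy}{q^{e}}=\kappa\,g(0).$$
\end{lemma}

{\em Proof.} The rotations $y\mapsto\exp(i\theta)y$ preserve $\G_0$. So only the degree $2k-c$ part of $g$ contributes to the integral of $g\,dy/q^k$. It remains to show that $\kappa\ne0$.

Write $q$ as a sum of squares. The complement of the cone is homotopy equivalent to the $c$-dimensional manifold $\{\exp(i\theta)v:\ v\in S^{c-1}\subset\mathbb R^c\}$. The form $dy/q^e$ restricts to a non-zero constant times a volume form on it. So it is enough to check that $\G_0\ne0$, that is, $\g(y)\ne0$.

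The bundle $\coker y$ comes from the projective quadric $Q$ of dimension $c-2$. On $Q$ it has a section given by the first basis vector. This section vanishes where the vector lies in the image of $y$, which is a linear subspace of dimension $e-1$. The class of such a subspace is not a multiple of $h^{e-1}$. By the Gysin sequence, the multiples of $h^{e-1}$ form the kernel of $H^{c-2}(Q)\to H^{c-2}(L)$. \eop

\subsection{The residue formula}

\begin{prop}\label{Pper}
Let $N$ be as above, and $\G=\G(N)$.

{\em (i)} For every deformation $N_t$ of $N$, every polynomial $g$ and all small $t$,
$$\int_\G\frac{g\,dx}{\Phi(N_t)^{e-1}}=0.$$

{\em (ii)} A germ $r\in\O_c$ belongs to $J(N)$ if and only if
$$\int_\G\frac{g\,r\,dx}{f^{e}}=0\quad\mbox{for all polynomials } g.$$
\end{prop}

{\em Proof.} By adding parameters, we may assume that $(x,t)\mapsto N_t(x)$ is a submersion $B\times T\to\Mat_n$, where $T$ is a small ball. We take $T$ so small that the hypersurfaces $V_t=\{\Phi(N_t)=0\}$ are smooth along $S$ and transversal to it. For $g$ holomorphic near $B$, put
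$$\ell_t(g)=\int_\G\frac{g\,dx}{\Phi(N_t)^e}.$$
This function of $t$, like the integral in (i), is holomorphic.

\smallskip
{\em General parameter values.} By Sard's theorem, $N_t$ is transversal to all the strata for $t$ in a dense subset $T^\circ\subset T$. For such $t$, the singular points of $V_t$ are finitely many points $p_i$ of defect 2. At each of them the map $y$ of (\ref{Eschur}) is a coordinate system.

Remove from $V_t\cap B$ small balls around the $p_i$. What remains is a compact oriented manifold with boundary, carrying the bundle $\coker N_t$. The Poincar\'e dual of the top Chern class of this bundle is a relative cycle. Its boundary is the dual of the same Chern class on the boundary. On the outer boundary this class corresponds to $\g(N)$ under the isotopy of $V_t\cap S$ to $L$. Taking the tube over the relative cycle, we obtain
$$\G=\sum_i\G_i\quad{\rm in}\ H_c(B\setminus V_t),$$
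where $\G_i$ is the class $\G_0$ in the coordinates $y$ at $p_i$. Lemma \ref{Lcone} now gives (i) for $t\in T^\circ$, and hence for all $t$. It also gives
\begin{equation}\label{Eres}
\ell_t(g)=\kappa\sum_i\frac{g(p_i)}{\det(\p y/\p x)(p_i)},\qquad t\in T^\circ.
\end{equation}
Any element of $J(N)$ extends to a holomorphic family of elements of the $J(N_t)$, after shrinking $B$ and $T$ if necessary. These vanish at the $p_i$. By continuity, $\ell_0$ vanishes on $J(N)$.

\smallskip
{\em Non-degeneracy.} To prove (ii), we must show that the form $(g,r)\mapsto\ell_0(gr)$ on $\O_c/J(N)$ is non-degenerate. We may assume that this algebra is not zero.

The ideals $J(N_t)$ define a subspace $\widetilde\Sigma\subset B\times T$ of codimension $c$. It is Cohen-Macaulay by Theorem \ref{Tres}(2). It misses $S\times T$, and so is finite over $T$. The direct image of its structure sheaf is therefore locally free. Choose polynomials $g_1,\dots,g_\delta$ forming a basis of $\O_c/J(N)$. For $T$ small, they form a basis in every fibre. Consider the holomorphic function
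$$D(t)=\det\big(\ell_t(g_ig_j)\big).$$

Suppose that all points $p$ of $\widetilde\Sigma$ over $t_0$ have defect 2. Apply (\ref{Eschur}) to the whole family near each $(p,t_0)$, and let $t\in T^\circ$ tend to $t_0$ in (\ref{Eres}). By the continuity of Grothendieck residues,
$$\ell_{t_0}(g)=\kappa\sum_p\operatorname{Res}_p\left[\frac{g\,dx}{y_1\cdots y_c}\right].$$
By local duality, each residue defines a non-degenerate form on the local algebra $\O_p/(y_1,\dots,y_c)$ (see \cite[Section 5.1]{GH} for both facts). The fibre algebra over $t_0$ is the direct sum of these algebras. Hence $D(t_0)\ne0$.

So $D$ can vanish only on the image of the locus of defect at least 3. That locus has codimension at least 2 in $\widetilde\Sigma$, and its image has codimension at least 2 in $T$. The zero set of a holomorphic function cannot be that small unless it is empty. In particular, $D(0)\ne0$. \eop

\begin{lemma}\label{Llift}
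Let $F(x,t)$ be a deformation of $f$ such that
\begin{equation}\label{Ehodge}
\int_{\G(N)}\frac{g\,dx}{F^{e-1}}=0\quad\mbox{for all polynomials $g$ and all small $t$.}
\end{equation}
Let $N_t$ be a deformation of $N$ with $F-\Phi(N_t)=\sum_{|\a|=k}r_\a t^\a+O(|t|^{k+1})$. Then all the $r_\a$ belong to $J(N)$.
\end{lemma}

{\em Proof.} Subtract the integral of Proposition \ref{Pper}(i) from (\ref{Ehodge}). The coefficient of $t^\a$ in the difference is $(1-e)\int_{\G(N)}g\,r_\a\,dx/f^e$. Now apply Proposition \ref{Pper}(ii). \eop

Correcting $N_t$ order by order and using \cite{A}, as in Lemma \ref{Lobs}, we obtain equations for the deformations of the function that come from the matrix.

\begin{corollary}
A deformation $F$ of $f$ equals $\Phi(N_t)$ for some deformation $N_t$ of $N$ if and only if it satisfies {\em (\ref{Ehodge})}.
\end{corollary}

\subsection{Proof of Theorem \ref{TB}}

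Let $M'$ be a non-trivial representation of $f$. Since $\Sigma(M')\subset\Crit f$, the ring $\O_s/J(M')$ is Cohen-Macaulay of dimension $s-c$. Choose coordinates $x=(u,w)\in\CC^c\times\CC^{s-c}$ and a small product neighbourhood of the origin in which the projection $\rho(x)=w$ is finite on $\Crit f$. Then $\rho_*(\O/J(M'))$ is locally free of positive rank. (If $s=c$, the base is a point.)

The regular values $w$ of $\rho$ on $V^\circ$ are dense. For such a value, consider the slice $\Pi_w=\rho^{-1}(w)$ and a point $p\in\Sigma(M')\cap\Pi_w$. The restriction of $f$ to $\Pi_w$ has an isolated critical point at $p$, and its link lies in $V^\circ$. So Proposition \ref{Pper} applies to the germ of $M'|_{\Pi_w}$ at $p$. The class $\g$ of this germ is the restriction of $\g(M')$. Let $\G'$ be its tube.

\smallskip
(1) Proposition \ref{Pper}(ii) with $r=1$ shows that $\G'\ne0$. Hence $\g(M')\ne0$.

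\smallskip
(2) Let $\g(M')=\l\g(M)$, and consider a relation (\ref{Eobs}). We choose the neighbourhood so that all its terms are defined there. On each slice as above we have $\G'=\l\G$, where $\G$ is the tube for the germ of $M|_{\Pi_w}$ at $p$. By Proposition \ref{Pper}(i) for $M+t$, the restriction of $F$ satisfies (\ref{Ehodge}) with the cycle $\G$, and hence with $\G'$. Lemma \ref{Llift} for $N=M'|_{\Pi_w}$ gives $r_\a|_{\Pi_w}\in J(M'|_{\Pi_w})$ at $p$.

This holds at all points of $\Sigma(M')\cap\Pi_w$. So the section $r_\a$ of the vector bundle $\rho_*(\O/J(M'))$ vanishes at a dense set of points $w$, and is zero. Thus $r_\a\in J(M')$, and Lemma \ref{Lobs} applies.

\smallskip
(3) In view of (1) and (2), it suffices to check that $\g(M^\dagger)=-\g(M)$ in the two cases where $\dagger$ is not the identity. Put $E=\coker M$ and $E^\dagger=\coker M^\dagger$ on $V^\circ$.

In the $\Sq$ case, the adjugate of $M$ identifies $E$ with $\ker M$. So $E^\dagger=(\ker M)^*\simeq E^*$.

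In the $\Sk_4$ case, the kernel of $M^\dagger$ is the image of $M$. So $M^\dagger$ induces a non-degenerate skew form on $E$, which gives $c_1(E)=0$. It also gives an exact sequence $0\to E\to\O^4\to E^\dagger\to0$, whence $c_2(E^\dagger)=-c_2(E)$. \eop

\section{Pfaffian hypersurfaces in projective space} \label{Sproj}

\subsection{Proof of Corollary \ref{CACM}}

Let $f$ be the equation of $Y$. By the Lefschetz theorem, all line bundles on $Y$ are powers of $\O_Y(1)$. By \cite[Corollary 2.4]{Be}, the graded module $\bigoplus_kH^0(E(k))$ has a minimal presentation by a homogeneous skew-symmetric matrix $M$ with $\Pf(M)=f$. This representation is trivial exactly when $E$ splits. Define $M'$ similarly for $E'$.

The Gysin sequence gives $H^4(V^\circ)=H^4(Y)/\QQ h^2$, and $\g(M)$ is the image of $c_2(E)$. So the first claim is Theorem \ref{TB}(1).

Under the assumption of the second claim, Theorem \ref{TB}(3) shows that the two graded modules become isomorphic over $\O_6$. Expand the isomorphism and its inverse into homogeneous components $\varphi_j$ and $\psi_j$. The finite sum $\sum\psi_{-j}\varphi_j$ is the identity of $E$. As $E$ is indecomposable, its endomorphism algebra is local, and one of the summands is invertible. Then $\varphi_j:E\to E'(j)$ is a split injection of bundles of the same rank, hence an isomorphism. \eop

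\subsection{Proof of Theorem \ref{TC}}

For $n=2$, a general $M$ is a linear isomorphism, and Theorem \ref{TA} applies. For $n\ge3$ we use the infinitesimal Noether--Lefschetz method (see \cite[Chapters 5, 6]{V}).

By Bertini's theorem, the set $U$ of linear families for which $Y=\{f=0\}\subset\PP^5$, $f=\Pf(M)$, is smooth is Zariski open and non-empty. Call a class $\G'\in H_6(\CC^6\setminus V)$ {\em admissible} if $\int_{\G'}g\,dx/f^2=0$ for all polynomials $g$. By Proposition \ref{Pper}(i), the tube $\G(M')$ of any representation $M'$ of $f$ is admissible.

Cover $U$ by countably many balls, and identify the homology groups over each ball. These groups are countable. For each class, admissibility defines an analytic subset of the ball. Take $M$ outside all those subsets which are proper. Then every class admissible for $M$ remains admissible for all nearby linear families.

Let $M'$ be a non-trivial representation of $f$. Put $\G=\G(M)$, $\G'=\G(M')$, and
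$$\ell(g)=\int_\G\frac{g\,dx}{f^3},\qquad\ell'(g)=\int_{\G'}\frac{g\,dx}{f^3}.$$
By homogeneity, both functionals vanish on forms of all degrees other than $\sigma=3n-6$. Differentiating the admissibility of $\G'$ along $M+\tau H$ gives
$$\ell'\big(g\cdot d\Phi(M)H\big)=0$$
for all $g$ and all linear $H$. The forms $d\Phi(M)H$ fill the degree $n$ part of $J(M)$. This ideal is generated in degree $n-1$, and $\sigma\ge n$. So $\ell'$ vanishes on its degree $\sigma$ part. By Proposition \ref{Pper}(ii), that part is the kernel of $\ell$ in degree $\sigma$. Hence $\ell'=\l\ell$ for some $\l\in\CC$.

Integration along the fibres identifies $H^6(\CC^6\setminus V)$ with $W=H^5(\PP^5\setminus Y)$. By Griffiths' theorem \cite{G}, $W$ is a pure Hodge structure of weight 6, and its Hodge subspace $F^{6-k}$ consists of the classes of the forms $g\,dx/f^k$ with $\deg g=kn-6$. In particular,
$$W\otimes\CC=F^3\oplus\overline{F^4}.$$
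The functionals $\G$ and $\G'$ vanish on $F^4$ by admissibility. Being real, they vanish on $\overline{F^4}$ too. The functional $\G'-\l\G$ also vanishes on $F^3$, and so it is zero.

Since $\G\ne0$, the number $\l$ is rational. The tube map is injective, so $\g(M')=\l\g(M)$. Theorem \ref{TB}(2) now shows that $M'$ is congruent to $M$. \eop

\subsection{Proof of Corollary \ref{Cinv}}

A general linear family is transversal to the strata off the origin. So Theorem \ref{TA} applies if $s>c$, and Theorem \ref{TC} covers the remaining case. If two linear families are congruent by $A(x)$, then comparing the linear terms shows that they are congruent by $A(0)$. Thus the first claim holds outside a set of measure zero. The set where it fails is constructible, and therefore lies in a proper subvariety.

In the skew-symmetric case with $n\ge3$, we have $M^\dagger=M$, and equality of the Pfaffians forces $\det A(0)=1$. So the coefficients of the Pfaffian separate general $\SL_{2n}$-orbits. Invariants with this property generate the field of rational invariants \cite[Lemma 2.1]{PV}. \eop

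\begin{rem}{\em
Our results do not settle the problem of \cite{BR} for linear Pfaffians in four and five variables. There the low orders certainly give continuous families of representations. A dimension count leaves room for generic uniqueness when $n\ge16$ and $n\ge6$ respectively.}
\end{rem}

\end{document}
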